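\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sr}{\mathsf r}
\newcommand{\dd}{\mathfrak d}
\newcommand{\db}{\overline\partial}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\imat}{\sqrt{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ric}{Ric}

\begin{document}

\title[Berezin-Toeplitz quantization to all orders]
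{Berezin-Toeplitz quantization on K\"ahler manifolds:\\ all coefficients and sharp remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold with an arbitrary twisting bundle, we determine all the coefficients in the expansions of Berezin-Toeplitz kernels and of the product of two Berezin-Toeplitz operators. After a regrouping of the terms, the remainder in the product formula has the sign of the first omitted term and is dominated by it. This gives error bounds with the optimal constant and the optimal number of derivatives at every order. The proof rests on a hierarchy of inequalities whose first member is H\"ormander's $L^2$ estimate. We also obtain two-sided bounds for Donaldson's $Q$-operator.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Ma and Marinescu \cite{MM12} computed, up to second order, the three basic expansions of Berezin-Toeplitz quantization on a K\"ahler manifold. Here we compute them to all orders, and we bound the error in the product formula by the first omitted term. Background material can be found in \cite{MM07}.

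Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq1$. Let $(L,h^L)$ and $(E,h^E)$ be holomorphic Hermitian bundles, with $L$ of rank one and $\omega=\frac{\imat}{2\pi}R^L$. All $L^2$ products and kernels refer to $dv_X=\omega^n/n!$. Write $P_p$ for the orthogonal projection onto $H^0(X,L^p\otimes E)$, and $T_{f,p}=P_pfP_p$ for a section $f$ of $\End(E)$. For smooth $f,g$ there are asymptotic expansions \cite[Lemma 7.2.4, (7.4.6), Th.\,7.4.1]{MM07}
\begin{gather}
T_{f,p}(x,x)\sim\sum_{r\ge0}\bb_{r,f}(x)p^{n-r},\qquad
(T_{f,p}T_{g,p})(x,x)\sim\sum_{r\ge0}\bb_{r,f,g}(x)p^{n-r},\label{e:ker}\\
T_{f,p}T_{g,p}\sim\sum_{r\ge0}p^{-r}T_{C_r(f,g),p},\label{e:prod}
\end{gather}
the first two in the $\cC^\infty$ topology and the last in operator norm. We set $\bb_r=\bb_{r,\Id}$, so that $\bb_0=\Id$.

Our statements involve the following objects. Let $F$ be any holomorphic Hermitian bundle on $X$. In a holomorphic chart and frame, write
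$\langle u,v\rangle\,dv_X=v^\dagger Hu\,d\lambda$, where $d\lambda$ is Lebesgue measure and $\dagger$ is the conjugate transpose. The \emph{Calabi matrix} of order $k$ is the Hermitian block matrix
\[
\sM_k=\big(\db^\beta\partial^\alpha H\big)_{|\beta|,|\alpha|\le k}\qquad(\text{row }\beta,\ \text{column }\alpha).
\]
When $\sM_{k-1}$ is invertible, let $\sS_k$ be its Schur complement in $\sM_k$. We call $F$ \emph{$N$-positive} if
\begin{equation}\label{e:pos}
(-1)^k\sS_k>0\quad\text{on $X$ for }1\le k\le N.
\end{equation}
This condition is intrinsic (Section \ref{s1}). Since $\sS_1=\big(H\db_j(H^{-1}\partial_iH)\big)_{j,i}$, $1$-positivity is Nakano positivity of $F\otimes K_X^*$. For $F=L^p\otimes E$ and $k\le N$, put
\begin{equation}\label{e:star}
\begin{split}
f\star_kg&=H^{-1}\sum_{|\alpha|,|\beta|\le k}\partial^\alpha(Hf)\,(\sM_k^{-1})_{\alpha\beta}\,\db^\beta(Hg),\\
c_0(f,g)&=fg,\qquad c_k(f,g)=(-1)^k(f\star_kg-f\star_{k-1}g).
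\end{split}
\end{equation}
These are global sections of $\End(E)$ which depend rationally on $p$. We will see that $c_k(g^*,g)\ge0$ and $c_k(f,g)=O(p^{-k})$.

\begin{thm}\label{t1}
Let $N\ge1$. There is $p_N$ such that $L^p\otimes E$ is $N$-positive for all $p\ge p_N$. For every $p$ for which it is $N$-positive, and all $f,g\in\cC^N(X,\End(E))$,
\begin{equation}\label{e:exact}
T_{f,p}T_{g,p}=\sum_{k=0}^{N-1}(-1)^kT_{c_k(f,g),p}+(-1)^NR_N(f,g),
\end{equation}
where $R_N(f,g)=Y(f^*)^*Y(g)$ for operators $Y(g)$ depending linearly on $g$, and
\begin{equation}\label{e:env}
0\le R_N(g^*,g)\le T_{c_N(g^*,g),p}.
\end{equation}
In particular,
\begin{equation}\label{e:norm}
\|R_N(f,g)\|\le\|T_{c_N(f,f^*),p}\|^{1/2}\,\|T_{c_N(g^*,g),p}\|^{1/2}.
\end{equation}
On no $X$ can the right side of \eqref{e:env} or \eqref{e:norm} be multiplied by a constant less than $1$ independent of $p$.
\end{thm}

To pass to powers of $p$, fix $x\in X$ and use normal coordinates and frames at $x$ (Section \ref{s31}). There $H=e^{-p\varphi}a$, where $\varphi=\pi|z|^2+O(|z|^4)$ is a potential of $h^L$ and $a=h^E\det(\pi^{-1}\partial_i\db_j\varphi)$. Set
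\[
d_\alpha=(-\pi p)^{|\alpha|}\alpha!,\qquad
V_{\beta\alpha}=\db^\beta\partial^\alpha\big(e^{-p\varphi}a-e^{-\pi p|z|^2}\Id\big)(0).
\]
Each $V_{\beta\alpha}$ is a polynomial in $p$. We write $\cC^\mu$ for the H\"older space when $\mu\notin\N$.

\begin{thm}\label{t2}
For every $r$, $C_r(f,g)(x)$ is the coefficient of $p^{-r}$ in the finite sum
\begin{equation}\label{e:Cr}
\sum_{m=0}^r(-1)^m\sum_{|\alpha_0|,\dots,|\alpha_m|\le r-m}
\frac{\partial^{\alpha_0}f(0)\,V_{\alpha_0\alpha_1}\cdots V_{\alpha_{m-1}\alpha_m}\,\db^{\alpha_m}g(0)}{d_{\alpha_0}\cdots d_{\alpha_m}}\,.
\end{equation}
Let $N\ge1$ and $\mu,\nu\in[N-1,N]$. There is $C$ such that for $p\ge p_N$, $f\in\cC^\mu(X,\End(E))$ and $g\in\cC^\nu(X,\End(E))$,
\begin{equation}\label{e:holder}
\Big\|T_{f,p}T_{g,p}-\sum_{r=0}^{N-1}p^{-r}T_{C_r(f,g),p}\Big\|
\le C\,p^{-(\mu+\nu)/2}\,|f|_{\cC^\mu}|g|_{\cC^\nu}.
\end{equation}
The rate is optimal for every such pair $(\mu,\nu)$. Moreover, the bound $Cp^{-N}|f|_{\cC^N}|g|_{\cC^N}$ becomes false if either norm is replaced by a $\cC^\mu$ norm with $\mu<N$, however strong the other norm is taken.
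\end{thm}

Integration by parts defines bidifferential operators $C_j^t$ through
\[
\int_X\tr[C_j^t(f,b)\,g]\,dv_X=\int_X\tr[b\,C_j(f,g)]\,dv_X\quad\text{for all }g.
\]

\begin{thm}\label{t3}
For all $r\ge0$ and $f,g\in\cC^\infty(X,\End(E))$,
\begin{equation}\label{e:brf}
\bb_{r,f}=\sum_{j=0}^rC_j^t(f,\bb_{r-j}),\qquad
\bb_{r,f,g}=\sum_{j=0}^r\bb_{r-j,\,C_j(f,g)}.
\end{equation}
If $\varphi$ is a local potential of $h^L$ with $\varphi(x)=0$ and $d\varphi(x)=0$, then for $r\ge1$,
\begin{equation}\label{e:br}
\bb_r(x)=-\frac1r\sum_{j=2}^{r+1}C_j^t(\varphi,\bb_{r+1-j})(x).
\end{equation}
\end{thm}

Thus \eqref{e:Cr} determines every coefficient in \eqref{e:ker} and \eqref{e:prod}. Theorem \ref{t1} is a consequence of the next result, in which no large parameter appears. For smooth sections $u,v$ of $F$ put
\begin{equation}\label{e:B}
B_k(u,v)=\int_X\sum_{|\alpha|,|\beta|\le k}\big(\db^\alpha(Hv)\big)^\dagger(\sM_k^{-1})_{\alpha\beta}\,\db^\beta(Hu)\,d\lambda .
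\end{equation}

\begin{thm}\label{t4}
Let $F$ be an $N$-positive bundle on a compact K\"ahler manifold, and let $P$ be the orthogonal projection onto $H^0(X,F)$. For all $u\in\cC^\infty(X,F)$ and $0\le k\le N$,
\begin{equation}\label{e:horm}
(-1)^k\big(B_k(u,u)-\|Pu\|^2\big)\ge0 .
\end{equation}
Equality holds exactly on a space isomorphic to $H^0(X,K_X\otimes\cV_k)$, where $\cV_k$ is the bundle of holomorphic differential operators of order at most $k$ from $F^*\otimes K_X$ to $\mathcal O_X$.
\end{thm}

The case $k=1$ of \eqref{e:horm} is the $L^2$ estimate of H\"ormander and Demailly \cite{Ho,De}. The alternating pattern is that of the Gaussian variance inequalities of Houdr\'e and Kagan \cite{HK}. Our proof uses the K\"ahler identities found by Deligne for variations of Hodge structure \cite{Zu,Si}. On curves, the link between such variations and Toda equations is well known, see \cite{AF}.

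The closest earlier result is due to Aschieri, Ruba and Solovej \cite[Th.\,2]{ARS}. Using representation theory, they proved \eqref{e:exact} and \eqref{e:env} for $\C\mathbb P^n$ with the Fubini-Study metric and $E=\C$. Theorem \ref{t1} extends this to all compact K\"ahler manifolds and all $E$. On general manifolds, following \cite{BMMP}, Charles \cite[Th.\,1.6]{Ch} bounded the left side of \eqref{e:holder} by $Cp^{-N}\sum_{j=0}^{2N}|f|_{\cC^j}|g|_{\cC^{2N-j}}$ for scalar symbols. Charles and Polterovich \cite{CP} obtained the commutator formula with error $Cp^{-2}\sum_{j=1}^3|f|_{\cC^j}|g|_{\cC^{4-j}}$. Both results hold on symplectic manifolds. In the K\"ahler case, \eqref{e:holder} shows that only the middle term of each sum is needed.

More is known about the coefficients. For $E=\C$, the expansion \eqref{e:prod} goes back to \cite{BMS,Sc}, and the resulting star product was identified in \cite{KS}. Graph formulas for all orders were given by Gammelgaard \cite{Ga} and Xu \cite{Xu1,Xu2}. Karabegov \cite{K2} showed that a formal star product with separation of variables is obtained by inverting the matrix of Taylor coefficients of the exponential of Calabi's diastasis \cite{Ca}. He also constructed formal products on endomorphism bundles \cite{K3}. Formula \eqref{e:Cr} is of this type, and the idea behind it is his. What we add is that the finite truncations \eqref{e:star} bound the operators themselves. For other computations with a twisting bundle, see \cite{AIK}.

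\begin{rem}
On curves, $N$-positivity is necessary for \eqref{e:horm} (Remark \ref{r:nec}). On $\C\mathbb P^n$ it holds for all $N$ and $p$, while on ball quotients $p_N$ grows linearly in $N$ (Section \ref{s34}). We do not determine the growth of $p_N$ in general, and we do not treat the symplectic case.
\end{rem}

The plan is as follows. Section \ref{s1} equips the bundles $\cV_k$ with a connection, and Section \ref{s2} derives Theorem \ref{t4} from its Hodge theory. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, and Theorem \ref{t3} in Section \ref{s4}. Section \ref{s5} concerns Donaldson's operator.

We write $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\overline z_j$ and $T=T^{(1,0)}X$. Repeated Latin indices are summed. We use several times that $\|T_{f,p}\|\le\sup|f|$ and
\begin{equation}\label{e:lim}
\lim_{p\to\infty}\|T_{f,p}\|=\sup_X|f|\quad\text{for smooth $f$ \cite[Th.\,7.4.2]{MM07}.}
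\end{equation}

\section{Calculus on jet bundles}\label{s1}

In this section we interpret $\sM_N$ as an indefinite metric and describe its Chern connection.

Put $W=F\otimes K_X^*$. Sections of $F$ are $W$-valued $(n,0)$-forms, and $H$ is the matrix of a Hermitian metric on $W$. A local section of $\cV_k$ is a family $\sigma=(\sigma_\alpha)_{|\alpha|\le k}$ of column vectors. It acts on a section $\xi$ of $W^*$, written as a row vector, by $\xi\mapsto\sum(\partial^\alpha\xi)\sigma_\alpha$. We have
\[
W=\cV_0\subset\cV_1\subset\cdots,\qquad \cV_k/\cV_{k-1}=S^kT\otimes W .
\]
Composition with $\partial_j$ gives $\dd_j:\cC^\infty(\cV_k)\to\cC^\infty(\cV_{k+1})$, with $(\dd_j\sigma)_\alpha=\partial_j\sigma_\alpha+\sigma_{\alpha-e_j}$. The operator $\dd=dz_j\otimes\dd_j$ is globally defined. For a section $u$ of $F$, set
\[
\sM(\sigma,\tau)=\sum_{\alpha,\beta}\tau_\beta^\dagger(\db^\beta\partial^\alpha H)\sigma_\alpha,\qquad
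\mathsf m_u(\tau)=\sum_\beta\tau_\beta^\dagger\,\db^\beta(Hu).
\]
The operators $\partial^\alpha$ commute with antiholomorphic transition functions, and the $\db^\beta$ with holomorphic ones. Hence $\sM$ is a global Hermitian form on each $\cV_k$, and $\mathsf m_u(\tau)\,dz_1\wedge\dots\wedge dz_n$ is a global $(n,0)$-form. Leibniz's rule gives
\begin{equation}\label{e:leib}
\partial_j\sM(\sigma,\tau)=\sM(\dd_j\sigma,\tau)+\sM(\sigma,\db_j\tau),\qquad
\db_j\mathsf m_u(\tau)=\mathsf m_u(\dd_j\tau).
\end{equation}

Let $\cE_0=W$, and let $\cE_k$ be the $\sM$-orthogonal complement of $\cV_{k-1}$ in $\cV_k$. The restriction of $\sM$ to $\cE_k\cong S^kT\otimes W$ has matrix $\sS_k$. So \eqref{e:pos} says that $(-1)^k\sM$ is positive definite on $\cE_k$ for $k\le N$. Assume this from now on, with $N\ge1$. We give
\[
\cV:=\cV_N=\cE_0\oplus\dots\oplus\cE_N
\]
the positive metric $\bigoplus_k(-1)^k\sM|_{\cE_k}$. All adjoints and norms refer to this metric.

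Since $\sM$ is nondegenerate on $\cV$, there is a unique connection $\nabla^\cV$ which preserves $\sM$ and has $(0,1)$-part $\db$. In a holomorphic frame it is $d+\sM_N^{-1}\partial\sM_N$, so its curvature $\Theta$ has type $(1,1)$.

\begin{lemma}\label{l:conn}
We have $(\nabla^\cV)^{1,0}=\nabla'+\theta$ and $(\nabla^\cV)^{0,1}=\nabla''+\overline\theta$, with the following properties.
\begin{enumerate}
\item $\nabla'+\nabla''$ is a Hermitian connection on each $\cE_k$, and $\nabla''=\db$ on $\cE_0$.
\item $\theta=dz_j\,\theta_j$, where $\theta_j:\cE_k\to\cE_{k+1}$ is the symmetric product with $\partial_j$ for $k<N$, and $\theta_j=0$ on $\cE_N$. Moreover $\overline\theta=d\overline z_j\,\theta_j^*$.
\item $\Theta$ vanishes on $\cV_{N-1}$ and preserves $\cE_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:leib}, $(\nabla^\cV)^{1,0}=\dd$ on $\cV_{N-1}$. Let $\sigma,\tau$ be sections of $\cE_k,\cE_l$ with $l\ne k$. Then
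\[
\sM(\nabla^\cV_{\partial_j}\sigma,\tau)=-\sM(\sigma,\db_j\tau).
\]
The left side vanishes if $l>k+1$. The right side vanishes if $l<k$, because $\cV_l$ is a holomorphic subbundle. So the only off-diagonal blocks are $\theta_j:\cE_k\to\cE_{k+1}$ in $\nabla^\cV_{\partial_j}$, and a map $\cE_{k+1}\to\cE_k$ in $\db_j$. As $\sM$ has opposite signs on $\cE_k$ and $\cE_{k+1}$, the displayed identity says that the second map is $\theta_j^*$. The formula for $\dd_j$ identifies $\theta_j$. The diagonal blocks preserve $\sM|_{\cE_k}$. This proves (1) and (2).

If $\sigma$ is a holomorphic section of $\cV_{N-1}$, then $\dd\sigma$ is holomorphic, so $\Theta\sigma=\db\dd\sigma=0$. Since $\Theta$ is skew with respect to $\sM$, it preserves $\cV_{N-1}^\perp=\cE_N$.
\end{proof}

For $u\in\cC^\infty(X,F)$, define $\sigma=\sigma(u)\in\Omega^{n,0}(X,\cV)$ by
\begin{equation}\label{e:sigma}
\sM(\sigma,\tau)=\mathsf m_u(\tau)\quad\text{for all }\tau\in\cV .
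\end{equation}
From now on $\sigma_k$ denotes its component in $\cE_k$. The sum $\sigma_{\le k}=\sigma_0+\dots+\sigma_k$ solves \eqref{e:sigma} on $\cV_k$, so its coordinates are $\sM_k^{-1}(\db^\beta(Hu))_\beta$. In particular $\sigma_0=u$, and the integrand of \eqref{e:B} is $\sM(\sigma_{\le k}(u),\sigma_{\le k}(v))\,d\lambda$, which is a global density. We scale the $L^2$ product of forms by a constant so that it agrees on $\Omega^{n,0}(X,W)$ with that of $F$. Then
\begin{equation}\label{e:Bsum}
B_k(u,v)=\sum_{j=0}^k(-1)^j\langle\sigma_j(u),\sigma_j(v)\rangle .
\end{equation}

\begin{lemma}\label{l:closed}
For $0\le k<N$ we have $\nabla''\sigma_k+\overline\theta\sigma_{k+1}=0$.
\end{lemma}

\begin{proof}
Let $\tau$ be a section of $\cV_{N-1}$. Apply $\db_j$ to \eqref{e:sigma}. By \eqref{e:leib} and its conjugate,
\[
\sM(\db_j\sigma,\tau)+\sM(\sigma,\dd_j\tau)=\mathsf m_u(\dd_j\tau)=\sM(\sigma,\dd_j\tau).
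\]
Hence $\db\sigma=(\nabla''+\overline\theta)\sigma$ has no component in $\cV_{N-1}$.
\end{proof}

\section{H\"ormander inequalities of higher order}\label{s2}

We now prove Theorem \ref{t4}. If $\Theta$ were zero, $\cV$ would be a polarized complex variation of Hodge structure. The point is that $\Theta$ acts by zero on all the forms that we need.

Following Deligne \cite{Zu,Si}, set
\[
D'=\nabla'+\overline\theta,\qquad D''=\nabla''+\theta,\qquad
\cA^{l,m}=\bigoplus_{k=0}^N\Omega^{l+k,\,m-k}(X,\cE_k).
\]
The spaces $\cA^{l,m}$ are mutually orthogonal. For this bigrading, $D'$, $D''$ and $\Theta$ have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Splitting $(D'+D'')^2=\Theta$ by bidegree gives
\begin{equation}\label{e:DD}
(D'')^2=0,\qquad D'D''+D''D'=\Theta .
\end{equation}

Let $\sL=\omega\wedge$ and $\Lambda=\sL^*$. The K\"ahler identity for a Hermitian connection reads $[\nabla''^*,\sL]=\imat\,\nabla'$. The pointwise identity $[(dz_j\wedge)^*,\sL]=\imat\,d\overline z_j\wedge$ and Lemma \ref{l:conn}(2) give $[\theta^*,\sL]=\imat\,\overline\theta$. Therefore
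\begin{equation}\label{e:kahler}
[D''^*,\sL]=\imat\,D',\qquad [D'',\sL]=0 .
\end{equation}
The Laplacian $\Delta=D''D''^*+D''^*D''$ is elliptic, nonnegative and preserves each $\cA^{l,m}$. Let $\Pi$ be the projection onto its kernel and $G\ge0$ its Green operator. By \eqref{e:DD}, $G$ commutes with $D''$ and $D''^*$.

\begin{lemma}\label{l:hodge}
\textup{(1)} If $l\ge n-N$, then $G\sL=\sL G$ on $\cA^{l,m}$.

\textup{(2)} $\Ker\Delta\cap\cA^{n,0}=H^0(X,F)$, and $\Ker\Delta\cap\cA^{n-k,m}=0$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
(1) By \eqref{e:DD} and \eqref{e:kahler}, $[\Delta,\sL]=\imat\,\Theta$. The $\cE_N$-component of an element of $\cA^{l,m}$ has holomorphic degree $l+N\ge n$, so its product with a $(1,1)$-form is zero. By Lemma \ref{l:conn}(3), $\Theta$ vanishes on $\cA^{l,m}$. Thus $\sL$ sends eigenforms of $\Delta$ in $\cA^{l,m}$ to eigenforms with the same eigenvalue, which proves (1).

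(2) The complex $(\cA^{n,\bullet},D'')$ is the Dolbeault complex of $F$. For $1\le k\le N$, $(\cA^{n-k,\bullet},D'')$ is the total complex of the bounded double complex
\[
\Omega^{n-k+j,\,q}(X,\cE_j),\qquad 0\le j\le k,\quad 0\le q\le n,
\]
with differentials $\theta$ and $\nabla''$. For fixed $q$, the $\theta$-complex comes from the Koszul complex $\bigoplus_j\Lambda^{n-k+j}T^*\otimes S^jT$, tensored with $\Lambda^q\overline T^*\otimes W$. Regard $S^jT$ as polynomials in $\zeta_i=\partial_i$, and put $\kappa=\iota_{\partial_i}\otimes\partial/\partial\zeta_i$. Then $\theta\kappa+\kappa\theta=j+(k-j)=k$, so the $\theta$-complexes are exact. The total complex is therefore acyclic, and it contains no nonzero harmonic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We have $\sigma_k\in\cA^{n-k,k}$. Since $\sigma_k$ has type $(n,0)$, it is annihilated by $\nabla'$, $\theta$, $\nabla''^*$ and $\sL$. So Lemma \ref{l:closed} can be written
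\begin{equation}\label{e:chain}
D'\sigma_k=-D''\sigma_{k-1},\qquad 1\le k\le N .
\end{equation}
Define nonnegative Hermitian forms by
\[
\sr_k(u,v)=\langle GD''\sigma_k(u),D''\sigma_k(v)\rangle,\qquad \sr_k(u)=\sr_k(u,u).
\]
The Hodge decomposition gives
\begin{equation}\label{e:hd}
\|\sigma_k\|^2=\|\Pi\sigma_k\|^2+\sr_k(u)+\langle G\psi,\psi\rangle,\qquad
\psi:=D''^*\sigma_k=\theta^*\sigma_k .
\end{equation}
For $k=0$ we have $\psi=0$ and $\Pi\sigma_0=Pu$.

Let $1\le k\le N$. Then $\Pi\sigma_k=0$ by Lemma \ref{l:hodge}(2). The form $\psi\in\cA^{n-k,k-1}$ has type $(n-1,0)$, so $\Lambda\sL\psi=\psi$. By \eqref{e:kahler} and \eqref{e:chain},
\[
\sL\psi=-\imat\,D'\sigma_k=\imat\,D''\sigma_{k-1}.
\]
Lemma \ref{l:hodge}(1) now gives
\[
\langle G\psi,\psi\rangle=\langle\sL G\psi,\sL\psi\rangle=\langle G\sL\psi,\sL\psi\rangle=\sr_{k-1}(u).
\]
Hence \eqref{e:hd} becomes
\begin{equation}\label{e:pascal}
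\|\sigma_0\|^2=\|Pu\|^2+\sr_0(u),\qquad
\|\sigma_k\|^2=\sr_{k-1}(u)+\sr_k(u)\quad(1\le k\le N).
\end{equation}
The alternating sum \eqref{e:Bsum} telescopes. After polarization we obtain
\begin{equation}\label{e:key}
B_k(u,v)=\langle Pu,Pv\rangle+(-1)^k\sr_k(u,v),\qquad 0\le k\le N,
\end{equation}
which implies \eqref{e:horm}.

Since $D''\sigma_k$ is orthogonal to $\Ker\Delta$, we have $\sr_k(u)=0$ if and only if $\nabla''\sigma_k=0$. By Lemma \ref{l:closed}, $\nabla''\sigma_k=\db\sigma_{\le k}$. So equality means that $\sigma_{\le k}(u)\in H^0(X,K_X\otimes\cV_k)$. The map $u\mapsto\sigma_{\le k}(u)$ is injective because $\sigma_0=u$. Conversely, a holomorphic section $(\tau_\alpha)$ of $K_X\otimes\cV_k$ equals $\sigma_{\le k}(u)$ for $u=H^{-1}\sum(\partial^\alpha H)\tau_\alpha$.
\end{proof}

\begin{rem}\label{r:nec}
Let $n=1$. Suppose only that $\sM_0,\dots,\sM_N$ are invertible and that \eqref{e:horm} holds for all $u$ and all $k\le N$. Adding two consecutive inequalities gives
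\[
0\le(-1)^k(B_k-B_{k-1})(u,u)=\int_X(-1)^k\eta^\dagger\sS_k^{-1}\eta\,d\lambda,
\]
where $\eta=H\db^ku+{}$terms of lower order. Take $u=e^{\imat\,t\operatorname{Re}z}v$ with $v$ supported in a chart, and let $t\to\infty$. We get $(-1)^k\sS_k^{-1}\ge0$, so $F$ is $N$-positive.
\end{rem}

\section{Composition of Berezin-Toeplitz operators}\label{s3}

In this section $F=L^p\otimes E$. We first expand $\sM_k^{-1}$ in powers of $p^{-1}$, and then apply \eqref{e:key} to products of symbols and holomorphic sections.

\subsection{Expansion of the Calabi matrix}\label{s31}
Near $x$ there are holomorphic coordinates and frames, called normal, with the following properties up to any prescribed order (see \cite{Bo,Lu}). The frame of $L$ has squared norm $e^{-\varphi}$, and the Taylor series of $\varphi-\pi|z|^2$ contains only monomials $z^\alpha\overline z^\beta$ with $|\alpha|,|\beta|\ge2$. The Taylor series of $h^E-\Id$ contains only monomials with $|\alpha|,|\beta|\ge1$. The same is then true of $a-\Id$.

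These choices can be made locally smoothly in $x$, so all estimates below are uniform on $X$. At the origin,
\begin{equation}\label{e:origin}
H=\Id,\qquad\partial^\alpha(Hf)=\partial^\alpha f,\qquad\db^\beta(Hg)=\db^\beta g,\qquad\sM_k=d+V,
\end{equation}
where $d=\operatorname{diag}(d_\alpha)$. The derivatives $\partial^\alpha f(0)$ and $\db^\beta g(0)$ are the components of the iterated covariant derivatives of types $(1,0)$ and $(0,1)$. We write $|f|_k=\sum_{j\le k}|\nabla^jf|$ for the pointwise norm of the $k$-jet.

\begin{lemma}\label{l:exp}
For each $N$ there is $p_N$ such that $L^p\otimes E$ is $N$-positive for $p\ge p_N$. Let $\widetilde C_r(f,g)$ be the coefficient of $p^{-r}$ in \eqref{e:Cr}. For $k\le N$ and $p\ge p_N$ we have, pointwise,
\begin{gather}
\Big|f\star_kg-\sum_{r=0}^kp^{-r}\widetilde C_r(f,g)\Big|\le Cp^{-k-1}|f|_k|g|_k,\label{e:tail}\\
\Big|c_k(f,g)-(\pi p)^{-k}\sum_{|\alpha|=k}\frac{\partial^\alpha f\,\db^\alpha g}{\alpha!}\Big|\le Cp^{-k-1}|f|_k|g|_k .\label{e:ck}
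\end{gather}
\end{lemma}

\begin{proof}
Every monomial $p^lz^\alpha\overline z^\beta$ in the Taylor series of $e^{-p(\varphi-\pi|z|^2)}a-\Id$ satisfies $l\le\min(|\alpha|,|\beta|)-1$. Multiplication by powers of $p|z|^2$ preserves this inequality. Hence
\begin{equation}\label{e:deg}
\deg_pV_{\beta\alpha}\le\min(|\alpha|,|\beta|)-1 .
\end{equation}
It follows that $|d|^{-1/2}\sM_k|d|^{-1/2}=\operatorname{diag}((-1)^{|\alpha|})+O(p^{-1})$. The successive Schur complements of this matrix are $(-1)^j\Id+O(p^{-1})$, and they are congruent to the $\sS_j$. This proves $N$-positivity for large $p$.

By \eqref{e:deg}, $d^{-1}V$ is a polynomial in $p^{-1}$ without constant term. So for large $p$,
\[
\sM_k^{-1}=\sum_{m\ge0}(-d^{-1}V)^md^{-1}
\]
is a convergent power series in $p^{-1}$, uniformly in $x$. By \eqref{e:origin}, $(f\star_kg)(x)$ is the sum of the terms displayed in \eqref{e:Cr}, taken over all $m\ge0$ and all $|\alpha_i|\le k$.

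Consider one such term, and choose $i_0$ with $|\alpha_{i_0}|$ maximal. In \eqref{e:deg}, bound each $\min(|\alpha_{i-1}|,|\alpha_i|)$ by the length of the index further from $i_0$. The term then has degree at most $-m-\max_i|\alpha_i|$ in $p$. So only the terms of \eqref{e:Cr} contribute to $p^{-r}$ when $r\le k$, which proves \eqref{e:tail}.

The difference $f\star_kg-f\star_{k-1}g$ consists of the terms with $\max_i|\alpha_i|=k$. Those with $m\ge1$ have degree at most $-k-1$, which proves \eqref{e:ck}.
\end{proof}

Since $f\star_kg$ is intrinsic, $\widetilde C_r$ is a global bidifferential operator with smooth coefficients. Its order is at most $r$ in each argument.

\subsection{Proof of Theorem \ref{t1}}
The first assertion is contained in Lemma \ref{l:exp}. Let $f,g$ be smooth, and let $s,s'$ be holomorphic sections of $F$. Since $Hf^*=(Hf)^\dagger$,
\[
\db^\beta(Hgs)=\db^\beta(Hg)\,s,\qquad
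\big(\db^\alpha(Hf^*s')\big)^\dagger=s'^\dagger\,\partial^\alpha(Hf).
\]
So the integrand of $B_k(gs,f^*s')$ is $\langle(f\star_kg)s,s'\rangle\,dv_X$. Applied to local sections, this shows that $f\star_kg$ is globally defined and that $c_k(g^*,g)\ge0$. For global sections, \eqref{e:Bsum} gives
\begin{equation}\label{e:BT}
B_k(gs,f^*s')=\langle T_{f\star_kg,p}s,s'\rangle,\qquad
\|\sigma_k(gs)\|^2=\langle T_{c_k(g^*,g),p}s,s\rangle .
\end{equation}
Moreover, $\langle T_{f,p}T_{g,p}s,s'\rangle=\langle P_p(gs),P_p(f^*s')\rangle$. Thus \eqref{e:key} with $k=N-1$ is \eqref{e:exact}, with
\[
Y(g)=G^{1/2}D''\sigma_{N-1}(gP_p\,\cdot\,).
\]
By \eqref{e:pascal}, $\sr_{N-1}(u)$ is at most $\|\sigma_{N-1}\|^2$ and at most $\|\sigma_N\|^2$. Hence
\begin{equation}\label{e:Y}
Y(g)^*Y(g)\le T_{c_k(g^*,g),p}\quad\text{for }k=N-1\text{ and }k=N .
\end{equation}
By density, $Y$ and \eqref{e:exact} extend to symbols of class $\cC^{N-1}$, and \eqref{e:Y} extends to $g\in\cC^k$. This proves \eqref{e:exact}--\eqref{e:norm}.

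For $p\ge p_{N+1}$ we have $R_N(g^*,g)=T_{c_N(g^*,g),p}-R_{N+1}(g^*,g)$, so
\begin{equation}\label{e:lower}
R_N(g^*,g)\ge T_{c_N(g^*,g),p}-T_{c_{N+1}(g^*,g),p}.
\end{equation}
Take $g$ smooth with $(\nabla^{0,1})^Ng\not\equiv0$. By \eqref{e:ck} and \eqref{e:lim}, $p^N\|T_{c_N(g^*,g),p}\|$ has a positive limit, while $p^Nc_{N+1}(g^*,g)\to0$. Therefore $\|R_N(g^*,g)\|/\|T_{c_N(g^*,g),p}\|\to1$, and the constant $1$ cannot be lowered.\qed

\subsection{Proof of Theorem \ref{t2}}
By \eqref{e:Y} and \eqref{e:ck},
\[
\|Y(g)\|\le Cp^{-k/2}|g|_{\cC^k}\quad\text{for }k=N-1,\ N .
\]
Let $g\in\cC^\nu$. Mollification at scale $p^{-1/2}$ gives $g=g_1+g_2$ with
\[
|g_1|_{\cC^{N-1}}\le Cp^{-(\nu-N+1)/2}|g|_{\cC^\nu},\qquad
|g_2|_{\cC^N}\le Cp^{(N-\nu)/2}|g|_{\cC^\nu}.
\]
So $\|Y(g)\|\le Cp^{-\nu/2}|g|_{\cC^\nu}$, and likewise $\|Y(f^*)\|\le Cp^{-\mu/2}|f|_{\cC^\mu}$. Together with \eqref{e:exact} and \eqref{e:tail} for $k=N-1$, this proves \eqref{e:holder} with $\widetilde C_r$ in place of $C_r$. The coefficients in \eqref{e:prod} are unique by \eqref{e:lim}, so $\widetilde C_r=C_r$.

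We turn to optimality. Choose a nonconstant real function $\xi\in\cC^\infty(X)$ such that $t:=\pi^{-1}\sum_j|\db_j\xi|^2\le1$, where $t$ is computed at each point in normal coordinates. Put $g_p=e^{\imat\sqrt p\,\xi}\Id$. Then $|g_p|_{\cC^\nu}\le Cp^{\nu/2}$, and \eqref{e:ck} gives
\[
c_k(g_p^*,g_p)=\frac{t^k}{k!}\Id+O(p^{-1/2}).
\]
By \eqref{e:lower} and \eqref{e:lim},
\[
\liminf_{p\to\infty}\|R_N(g_p^*,g_p)\|\ge\sup_X\Big(\frac{t^N}{N!}-\frac{t^{N+1}}{(N+1)!}\Big)>0 .
\]
For these symbols, the error in \eqref{e:tail} with $k=N-1$ is $O(p^{-1})$. So the left side of \eqref{e:holder} stays bounded below, while $p^{-(\mu+\nu)/2}|g_p^*|_{\cC^\mu}|g_p|_{\cC^\nu}$ stays bounded above. Hence the rate is optimal.

Finally, for smooth $f,g$, the left side of \eqref{e:holder} multiplied by $p^N$ tends to $\sup|C_N(f,g)|$. By \eqref{e:Cr},
\[
C_N(f,g)=(-\pi)^{-N}\sum_{|\alpha|=N}\frac{\partial^\alpha f\,\db^\alpha g}{\alpha!}
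+\text{terms of order at most $N-1$ in each of $f,g$}.
\]
Fix a smooth $g$ which equals $\overline z_1^N\Id$ near $x$, and let $f=e^{\imat\,s\xi}\Id$ with $\partial_1\xi(x)\ne0$. As $s\to\infty$, $|C_N(f,g)(x)|$ grows like $s^N$, while $|f|_{\cC^\mu}=O(s^\mu)$. This excludes $\mu<N$. Taking adjoints gives the same conclusion for $g$.\qed

\subsection{The first coefficients and two examples}\label{s34}
Denote derivatives at the origin by subscripts. Formula \eqref{e:Cr} gives
\begin{align*}
\pi C_1(f,g)&=-f_ig_{\bar\imath},\\
\pi^2C_2(f,g)&=\tfrac12f_{ij}g_{\bar\imath\bar\jmath}-f_i\,a_{j\bar\imath}\,g_{\bar\jmath},\\
\pi^3C_3(f,g)&=-\tfrac16f_{ijk}g_{\bar\imath\bar\jmath\bar k}
+f_{ik}\,a_{l\bar k}\,g_{\bar\imath\bar l}
+\tfrac1{4\pi}\varphi_{jl\bar\imath\bar k}\,f_{ik}g_{\bar\jmath\bar l}\\
&\quad+\tfrac12f_{ik}\,a_{j\bar\imath\bar k}\,g_{\bar\jmath}
+\tfrac12f_i\,a_{jl\bar\imath}\,g_{\bar\jmath\bar l}
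-f_i\,a_{j\bar\imath}\,a_{k\bar\jmath}\,g_{\bar k}.
\end{align*}
Here $a_{j\bar\imath}=-(\ric_{j\bar\imath}+R^E_{j\bar\imath})$. So $C_1$, and $C_2$ for scalar symbols, agree with \cite[Th.\,0.3]{MM12}.

Let $X=\C\mathbb P^n$, $L=\mathcal O(1)$ and $E=\C$. Every point is the origin of a chart in which $H=(1+|z|^2)^{-q}$ up to a constant, with $q=p+n+1$. There $\sM_k$ is diagonal, with entries $(-1)^{|\alpha|}\alpha!\,q(q+1)\cdots(q+|\alpha|-1)$. So $L^p$ is $N$-positive for all $N$ and all $p\ge0$, and Theorem \ref{t1} reduces to the inequalities of \cite[Th.\,2]{ARS}.

Let $X$ be a compact ball quotient, $L=K_X$ and $E=\C$. Now $H=(1-|z|^2)^q$ up to a constant, with $q=(n+1)(p-1)$. The entries are $(-1)^{|\alpha|}\alpha!\,q(q-1)\cdots(q-|\alpha|+1)$. So $L^p$ is $N$-positive exactly when $N\le(n+1)(p-1)$, and $\sM_N$ is singular for larger $N$.

\section{The coefficients of the kernel expansions}\label{s4}

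This section contains the proof of Theorem \ref{t3}. If $S=P_pSP_p$, then
\begin{equation}\label{e:S}
|S(x,x)|\le\|S\|\,|P_p(x,x)|\le Cp^n\|S\| .
\end{equation}
Evaluating \eqref{e:prod} on the diagonal therefore gives the second formula of \eqref{e:brf}. Taking its trace gives
\[
\int_X\tr[T_{f,p}(x,x)g(x)]\,dv_X=\tr[T_{f,p}T_{g,p}]
\sim\sum_jp^{-j}\int_X\tr[P_p(x,x)C_j(f,g)]\,dv_X .
\]
Comparing powers of $p$, with $g$ arbitrary, gives the first formula.

To prove \eqref{e:br} we differentiate with respect to $p$. The same idea is used by Karabegov \cite{K1} to normalize formal traces. We need two facts from \cite[Th.\,4.1.1]{MM07}. First, $\bb_r(x)$ is a universal polynomial in the curvatures of $X$ and $E$ and their covariant derivatives at $x$. Second, the expansion of $P_p(x,x)$ is uniform when $h^E$ varies in a compact smooth family.

Extend $\varphi$ from a neighbourhood of $x$ to a real function in $\cC^\infty(X)$. Let $\rho_p(t)$ be the Bergman kernel at $(x,x)$ for the metric $e^{-t\varphi}h^E$, and let $\bb_r(t)$ be its coefficients. They are polynomials in $t$.

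For $t\in\N$, the bundle $(E,e^{-t\varphi}h^E)$ is isometric near $x$ to $E\otimes L^t$, whose Bergman kernel is $P_{p+t}$. Hence
\[
\sum_r\bb_r(t)p^{n-r}=\sum_r\bb_r(x)(p+t)^{n-r}
\]
as formal series in $p^{-1}$. The coefficients on both sides are polynomials in $t$, so the identity holds for all real $t$. In particular,
\begin{equation}\label{e:dt}
\bb_{r+1}'(0)=(n-r)\,\bb_r(x).
\end{equation}

The Bergman projection for $e^{-t\varphi}h^E$ is $T_{e^{-t\varphi},p}^{-1}P_pe^{-t\varphi}$, the inverse being taken on $H^0(X,L^p\otimes E)$. Since $\varphi(x)=0$, we get $\rho_p(t)=T_{e^{-t\varphi},p}^{-1}(x,x)$. So $\rho_p'(0)=T_{\varphi,p}(x,x)$, and \eqref{e:S} gives $\rho_p''(t)=O(p^n)$ for $|t|\le1$.

For any $M$, the function $\epsilon(t)=\rho_p(t)-\sum_{r<M}\bb_r(t)p^{n-r}$ thus satisfies $\epsilon=O(p^{n-M})$ and $\epsilon''=O(p^n)$ on $[-1,1]$. Taylor's formula with step $p^{-M/2}$ gives $\epsilon'(0)=O(p^{n-M/2})$. As $M$ is arbitrary, $\bb_{r,\varphi}(x)=\bb_r'(0)$ for all $r$. By \eqref{e:brf} and \eqref{e:dt},
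\[
(n-r)\,\bb_r(x)=\sum_{j=0}^{r+1}C_j^t(\varphi,\bb_{r+1-j})(x).
\]
The term $j=0$ is $\bb_{r+1}(x)\varphi(x)=0$. Since $d\varphi(x)=0$ and $\varphi_{i\bar\jmath}(x)=\pi\delta_{ij}$, the term $j=1$ is
$\pi^{-1}\nabla_{\bar\imath}(\bb_r\varphi_i)(x)=n\bb_r(x)$. This proves \eqref{e:br}.\qed

\begin{rem}
For $r=1$, the formula for $C_2$ in Section \ref{s34} gives
\[
\bb_1=-C_2^t(\varphi,\Id)(x)=-\tfrac1{2\pi}\ric_{j\bar\jmath}+\tfrac1\pi\big(\ric_{j\bar\jmath}+R^E_{j\bar\jmath}\big),
\]
which is the value in \cite{MM12}. Note also that a nonnegative operator has a nonnegative kernel on the diagonal. So by \eqref{e:env}, $(T_{g^*,p}T_{g,p})(x,x)$ lies between $T_{g^*\star_{N-1}g,p}(x,x)$ and $T_{g^*\star_Ng,p}(x,x)$ at every point.
\end{rem}

\section{Donaldson's $Q$-operator}\label{s5}

Put $(K_pf)(x)=T_{f,p}(x,x)$. For $E=\C$, the operator $K_p$ has kernel $|P_p(x,y)|^2$ and is a constant multiple of Donaldson's $Q$-operator \cite{Do}. Its first two terms were found in \cite[Section 6]{MM12}. We obtain two-sided bounds at every order. Set
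\[
q_k(f)=\int_X\tr[P_p(x,x)\,c_k(f^*,f)]\,dv_X\ge0 .
\]

\begin{thm}
Let $L^p\otimes E$ be $N$-positive and let $f\in\cC^\infty(X,\End(E))$. There is $\vartheta\in[0,1]$ such that
\begin{equation}\label{e:don}
\int_X\tr[f^*K_pf]\,dv_X=\sum_{k=0}^{N-1}(-1)^kq_k(f)+(-1)^N\vartheta\,q_N(f).
\end{equation}
Moreover, for $p\ge p_N$ we have, in Sobolev norms and with $C$ independent of $f$ and $p$,
\begin{equation}\label{e:sob}
\Big\|p^{-n}K_pf-\sum_{r=0}^{N-1}p^{-r}\bb_{r,f}\Big\|_{H^{-N}}\le Cp^{-N}\|f\|_{H^N}.
\end{equation}
\end{thm}

\begin{proof}
We have $\int_X\tr[g\,K_pf]\,dv_X=\tr[T_{f,p}T_{g,p}]$. So \eqref{e:don} is the trace of \eqref{e:exact} and \eqref{e:env}. The Cauchy-Schwarz inequality and \eqref{e:ck} give
\[
|\tr R_N(f,g)|\le q_N(f^*)^{1/2}q_N(g)^{1/2}\le Cp^{n-N}\|f\|_{H^N}\|g\|_{H^N}.
\]
By \eqref{e:tail}, \eqref{e:brf} and the expansion of $P_p(x,x)$, the trace of $T_{f\star_{N-1}g,p}$ differs from $\sum_{r<N}p^{n-r}\int_X\tr[\bb_{r,f}\,g]\,dv_X$ by an error of the same size. Taking the supremum over $\|g\|_{H^N}\le1$ gives \eqref{e:sob}.
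\end{proof}

\end{document}
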